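\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\se}{\mathrm{se}}

\title{Honest Partially Linear Regression Discontinuity Inference\\
without a Smoothness Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-sample confidence intervals for regression discontinuity designs rely on
a bound on a derivative, and this bound cannot be learned from the data. We show
that in partially linear designs it can be replaced by a count of sign changes.
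Suppose that the treatment effect is a polynomial of degree $k$ and that the
$s$-th derivative of the baseline, however large, changes sign at most $m$ times.
Then bounded honest intervals exist if and only if $m+k+2\le s$. When they exist,
we give one that is valid in finite samples for every design and that, on regular
designs, adapts to the local smoothness with no logarithmic loss. For linear
effects and a third derivative of constant sign, its expected length is optimal
up to a constant at each individual baseline. In that case the local linear and
local quadratic estimators also bracket the true effect, so the convex hull of
their two conventional intervals is honest. Asymptotically this hull is less than
a third longer than any fixed-length interval that is told the derivative bound.
\end{abstract}

\section{Introduction}

Regression discontinuity designs (RDDs) are a routine tool in applied economics,
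yet a researcher who wants a confidence interval must choose between two
imperfect guarantees. Bias-corrected intervals \citep{CCT} are automatic, but
their justification is asymptotic. Bias-aware intervals \citep{AK18,IW} are
\emph{honest}, meaning valid uniformly over a class of regression functions at
the sample size in hand. They need a bound $B$ on a derivative, however, and
estimating $B$ forfeits the guarantee \citep{Low,AK18}.

\citet{GIW} ask whether an automatic interval can be both reliable and short.
Their PLRD procedure assumes a linear treatment effect and three derivatives,
and it estimates $B$. It performs very well in calibrated simulations, but its
guarantee is pointwise and asymptotic. They leave three matters open: uniform
validity over restricted classes, discrete running variables, and how to benefit
from a third derivative that vanishes at the cutoff.

This paper addresses all three by removing $B$ from the problem. A smooth
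baseline can imitate a jump only if its $s$-th derivative oscillates, and partial
linearity fixes how many oscillations are needed. A baseline that oscillates less
cannot hide an effect, however large its derivatives are. Our results are as
follows.

\begin{enumerate}
\item \emph{A sharp threshold} (Theorem~\ref{thm:threshold} and
Table~\ref{tab}). Honest inference without a derivative bound is possible exactly
when $m+k+2\le s$. For linear effects the first feasible order is $s=3$, the
order used by PLRD. For unrestricted effects no order is feasible.
\item \emph{Adaptation to each baseline} (Theorem~\ref{thm:length}). Throughout
the feasible range, one honest interval achieves the oracle tradeoff between bias
and variance. No honest interval is shorter by more than a constant factor at any
analytic baseline. When $s=k+2$, the same holds at essentially every baseline,
with a common constant.
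\item \emph{A simple rule with a small price} (Theorems~\ref{thm:bracket} and
\ref{thm:price}). When $s=3$ and $k=1$, it is enough to report the convex hull of
a local linear and a local quadratic interval. Asymptotically, not knowing $B$
then costs less than a factor $4/3$ in length.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
Treatment effect & $s=2$ & $s=3$ & $s=4$ & $s=5$\\
\midrule
constant & 0 & 1 & 2 & 3\\
linear & none & 0 & 1 & 2\\
quadratic & none & none & 0 & 1\\
unrestricted & none & none & none & none\\
\bottomrule
\end{tabular}
\caption{The largest number of sign changes of the $s$-th derivative of the
baseline for which bounded honest intervals exist. ``None'' means that even a
constant sign is not enough.}
\label{tab}
\end{table}

These results come with two qualifications. First, a limit on sign changes is a
real assumption. The data can refute it but cannot confirm it, and it neither
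implies nor follows from a bound on the size of the derivative. Unlike $B$, it
has no units. For $s=3$ it also holds on a small enough window under the
assumptions of \citet{GIW}, unless the third derivative vanishes at the cutoff.
Second, our comparisons are analytical, and we report no simulations.

\section{The Sign-Counting Interval}\label{sec:method}

Consider a sharp RDD with cutoff $0$ and $\mu_w(x)=\E[Y_i(w)\mid X_i=x]$. We keep
the $n$ observations in a window $[-\ell,\ell]$ and condition on their running
variables $x_i$, which may have ties. With $f=\mu_0$, $q=\mu_1-\mu_0$ and
$H(x)=\mathbf 1\{x\ge0\}$,
\begin{equation}\label{eq:model}
Y_i=f(x_i)+q(x_i)H(x_i)+\varepsilon_i,\qquad \tau=q(0).
\end{equation}
The errors are independent, with mean zero and variance at most $\sigma^2$. We
take $\sigma$ as known until Section~\ref{sec:ext}; for outcomes in $[0,1]$ one
can use $\sigma=1/2$. The \emph{Gaussian model} is the case
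$\varepsilon_i\sim\mathcal N(0,\sigma^2)$. Write $\Pi_k$ for the polynomials of
degree at most $k$. Write $S(\cdot)$ for the number of sign changes of a vector
or function, ignoring zeros.

\begin{assumption}\label{a:osc}
$f$ has $s\ge1$ continuous derivatives on $[-\ell,\ell]$, and $S(f^{(s)})\le m$.
\end{assumption}
\begin{assumption}\label{a:pl}
$q\in\Pi_k$ on $[-\ell,\ell]$.
\end{assumption}

The signs of $f^{(s)}$ and the locations of its sign changes are unknown. Let
$\cM$ be the set of pairs $(f,q)$ satisfying both assumptions, and fix
$\alpha\in(0,1/2)$. An interval is honest if it covers $\tau$ with probability at
least $1-\alpha$ at every $(f,q)\in\cM$. Our construction has three steps.

\begin{enumerate}
\item Take $2s$ \emph{blocks}, which are nonempty sets of observations lying in
disjoint intervals. Use $s$ blocks on each side of the cutoff, numbered from left
to right. Block $b$ has size $n_b$ and mean outcome $\bar Y_b$, and $\pi_b g$
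denotes the average of $g(x_i)$ over it.
\item For $j=1,\dots,s$, let $D_j=\sum_{b=j}^{j+s}d_{jb}\pi_b$ be the unique
combination that vanishes on $\Pi_{s-1}$ and has $D_j(x^s)=1$. This is an $s$-th
divided difference of block means. For $v\in\R^{2s}$, put
$Dv=(\sum_b d_{jb}v_b)_{j\le s}$.
\item Accept $q'\in\Pi_k$ if some $v\in\R^{2s}$ satisfies
\begin{equation}\label{eq:accept}
S(Dv)\le m\qquad\text{and}\qquad
\sum_{b=1}^{2s} n_b\big(\bar Y_b-v_b-\pi_b(q'H)\big)^2\le\kappa\sigma^2 .
\end{equation}
Let $\cI(\pi)$ be the convex hull of the accepted values $q'(0)$.
\end{enumerate}

Here $\kappa=2s/\alpha$ in general. With Gaussian errors, $\kappa$ may be the
$1-\alpha$ quantile of $\chi^2_{2s}$. Computing $\cI(\pi)$ takes two small convex
programs for each sign pattern. Algorithm~\ref{alg} chooses the blocks. It moves
toward the cutoff until a polynomial model fits, and then uses fresh observations
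for inference.

\begin{algorithm}[t]
\caption{Sign-counting interval}\label{alg}
\textbf{Input:} The data, the window $\ell$, the integers $(s,m,k)$, $\sigma$
and $\alpha$.
\begin{algorithmic}[1]
\State Put $h_j=2^{-j}\ell$. \emph{Shell} $j$ consists of the $2s$ blocks cut out
by the intervals
\[
\pm h_j\Big[\frac12+\frac{2b-1}{4s},\ \frac12+\frac{2b}{4s}\Big],
\qquad b=1,\dots,s .
\]
\State Using only the $x_i$, choose $J\ge1$ so that no block in shells
$0,\dots,J$ is empty. The default is the largest $J$ for which each of these
blocks has at least $\log^2 n$ observations.
\State On each shell $j<J$, compute
$R_j^2=\min_{p\in\Pi_{s-1},\,q'\in\Pi_k}\sum_b n_b(\bar Y_b-\pi_b(p+q'H))^2$.
\State Let $\hat\jmath$ be the first $j$ with $R_j\le(1+2\sqrt s)\sigma$, or
$J-1$ if there is none.
\State Report $\cI=\cI(\pi)$ for the blocks of shell $\hat\jmath+1$.
\end{algorithmic}
\end{algorithm}

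\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $m+k+2\le s$. For every design and every choice of blocks,
$\cI(\pi)$ is honest and has finite expected length at every $(f,q)\in\cM$. The
same holds for the interval $\cI$ of Algorithm~\ref{alg}.
\item[(b)] Suppose $m+k+2>s$. For every design, every interval that is honest in
the Gaussian model is unbounded with probability at least $1-\alpha$ whenever
$f\in\Pi_{s-1}$. This includes the case of pure noise.
\end{enumerate}
\end{theorem}

To describe the length, call the design \emph{$a$-regular}, for $a\ge1$, if two
conditions hold for every $j\le J$: each block of shell $j$ has at least
$n2^{-j}/a$ observations, and at most $an2^{-j}$ observations have
$|x_i|\le h_j$. By Chernoff bounds, an i.i.d.\ design with density bounded above
and away from zero is regular with probability tending to one, and the default
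depth satisfies $2^J\asymp n/\log^2n$. Define
\[
\cE_j=\inf_{p\in\Pi_{s-1}}\ \sup_{|x|\le h_j}|f(x)-p(x)|,\qquad
\sigma_j=\sigma\sqrt{2^j/n},\qquad
\rho(f)=\min_{0\le j\le J}(\cE_j+\sigma_j).
\]
Thus $\rho(f)$ is the best sum of approximation error and standard error
available to someone who picks the bandwidth knowing $f$.

\begin{theorem}\label{thm:length}
Suppose $m+k+2\le s$, the design is $a$-regular, and $(f,q)\in\cM$.
\begin{enumerate}
\item[(a)] The interval of Algorithm~\ref{alg} has expected length
$\E|\cI|\le C\rho(f)$, where $C$ depends only on $(s,a,\alpha)$.
\item[(b)] In the Gaussian model, if $\cE_J\le\sigma_J$, then every honest
interval has expected length at least $c\rho(f)$ at $(f,q)$, with $c>0$, in each
of the following cases.
\begin{enumerate}
\item[(i)] $s=k+2$. Then $c$ depends only on $(s,a,\alpha)$.
\item[(ii)] For some $\beta>0$ and every $h\le\ell$, we have
$|f^{(s)}|\ge\beta\max_{[-h,h]}|f^{(s)}|$ on a subinterval of $[-h,h]$ of length
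$\beta h$. Then $c$ depends only on $(s,a,\alpha,\beta)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The lower bound holds at the single pair $(f,q)$, so it applies even to an
interval designed for that pair. The condition $\cE_J\le\sigma_J$ says that the
oracle bandwidth is no finer than the last shell. In the i.i.d.\ design it holds
for every fixed $f$ once $n$ is large.

In that design, $|f^{(s)}|\le B$ gives the usual bias-aware rate
$B^{1/(2s+1)}n^{-s/(2s+1)}$, although the procedure is not told $B$. If
$|f^{(s)}(x)|\asymp|x|^r$ near $0$, the length has order
$n^{-(s+r)/(2s+2r+1)}$. If $f\in\Pi_{s-1}$, it has order $n^{-1/2}$. Condition
(ii) holds in the last two cases, and hence for every analytic $f$. The
interval therefore gains the optimal amount from a vanishing derivative.

The inputs $s$ and $\ell$ state the assumption, and $m=s-k-2$ is the most
permissive choice of $m$. For linear effects this admits, on any window, all
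polynomial baselines of degree $2s-3$. With $s=4$ it admits every baseline that
is analytic at the cutoff, once the window is small enough. See also
Proposition~\ref{prop:analytic}.

\subsection{Linear effects and three derivatives}

In the setting of PLRD, $(s,m,k)=(3,0,1)$, standard estimators are enough. Let
$\hat\tau_L=\sum_i\gamma_i^LY_i$ and $\hat\tau_Q=\sum_i\gamma_i^QY_i$ be the usual
local linear and local quadratic estimators, fitted separately on each side of
the cutoff. The four fits may use different nonnegative kernels and bandwidths.
Each linear fit must give positive weight to at least two distinct nonzero
$x_i$, and each quadratic fit to at least three. Call $\hat\tau_L$
\emph{balanced} if
\begin{equation}\label{eq:balance}
\sum_i\gamma^L_ix_i^2=0 .
\end{equation}
This is automatic for a symmetric design with equal bandwidths. In general it is
one equation, not involving the outcomes, that links the left and right
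bandwidths.

\begin{theorem}\label{thm:bracket}
Suppose $q$ is linear, $f'''$ does not change sign, and $\hat\tau_L$ is balanced.
Then $\tau$ lies between $\E\hat\tau_L$ and $\E\hat\tau_Q$. Suppose also that the
errors are Gaussian, possibly heteroskedastic, and let $\se_L,\se_Q$ be the
standard deviations of the estimators. Then the convex hull of
\[
\hat\tau_L\pm z_{1-\alpha/2}\,\se_L\qquad\text{and}\qquad
\hat\tau_Q\pm z_{1-\alpha/2}\,\se_Q
\]
covers $\tau$ with probability at least $1-\alpha$.
\end{theorem}

The second interval is the robust bias-corrected interval of \citet{CCT} with
equal main and pilot bandwidths. Each of the two intervals can undercover badly,
while their hull is valid at all bandwidths satisfying \eqref{eq:balance}. The
proof uses only the sign of third divided differences. It is therefore enough
that $\mu_0''(0)=\mu_1''(0)$ and that $\mu_0'''$ on the left and $\mu_1'''$ on
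the right have a common sign.

\subsection{Discrete running variables}

Theorems~\ref{thm:threshold} and \ref{thm:bracket} make no assumption on the
distribution of the running variable. In particular, $s$ support points on each
side give a bounded honest interval. On a fixed grid with small spacing $\delta$
and comparable cell counts, the design is regular with $h_J\asymp\delta$, and
Theorem~\ref{thm:length} gives length $O(B\delta^s+(n\delta)^{-1/2})$. In contrast
to the derivative-bound intervals of \citet{KR} and \citet{IW}, no value of $B$
has to be supplied.

\section{Relationship to Existing Methods}

Continuity alone does not support uniform inference in RDDs \citep{Kamat}.
Bias-aware methods therefore follow \citet{Donoho} and work over a convex,
centrosymmetric class, where honest intervals can adapt very little
\citep{Low,AK18}. Our class is symmetric but not convex, so there is no conflict
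with those results. Other routes to a data-driven bound assume a numerical link
between local roughness and an estimable quantity. Examples are self-similarity
\citep{GN} and control of the curvature by a global polynomial fit
\citep[Appendix E]{AK20}. In our model such a link is a consequence of the
assumptions (Proposition~\ref{prop:key}).

The closest work concerns shape restrictions. \citet{Dumbgen} and \citet{CLX}
obtain adaptive inference for monotone or convex functions at interior points;
see \citet{DV} for a recent causal application. We borrow from them the use of
two estimators with biases of opposite sign. From \citet{CLX} we also take the
criterion of optimality at each function and the use of independent statistics
to stop across dyadic scales. Intersecting a confidence region with a shape class
is as in \citet{DKM}. The class in Assumption~\ref{a:osc} was introduced for
estimation by \citet{Mammen}, and partially linear estimators for RDDs go back
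to \citet{Porter}.

The cutoff is a boundary point, and shape restrictions have so far delivered less
there. Under monotonicity, \citet{Armstrong} and \citet{KK} obtain adaptive
inference in one direction, while the two-sided interval of \citet{KK} needs a
Lipschitz constant. The isotonic method of \citet{BK} is asymptotic, and
\citet{CKSU} require known bounds on approximation errors.
Theorem~\ref{thm:threshold}(b) shows that no restriction on sign changes can
remove this difficulty when the effect is unrestricted. To our knowledge the
threshold is new, as are two-sided, finite-sample, adaptive RDD intervals under
purely qualitative restrictions. The threshold also parallels the ablation study
of \citet{GIW}, who find that partial linearity and third-order smoothness are
most useful together.

\section{Comparison with an Oracle}\label{sec:price}

We now compare the hull interval with a version of PLRD that knows $B$. Take $N$
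i.i.d.\ observations from the Gaussian model. Let the running variable have a
density that is continuous at $0$, with value $p_0>0$. Let $q$ be linear and let
$f\in C^3$ have $B=|f'''(0)|>0$. Put $V=\sigma^2/(Np_0)$ and $\alpha=0.05$.

Choose $\ell\to0$ with $N^{1/7}\ell\to\infty$. Estimate $B$ by a cubic regression
on $(\ell/2,\ell]$, estimate $p_0$ consistently from the design, and set
\[
h=2.2\,(\hat V/\hat B^2)^{1/7}.
\]
Form the hull from the observations in $[-\ell/2,\ell/2]$, using triangular
kernels. The quadratic fits have bandwidth $15h/7$. The linear fits have
bandwidth $h$ on the right and the closest bandwidth satisfying
\eqref{eq:balance} on the left. If this construction is not feasible, report any
honest interval based on the same observations.

\begin{theorem}\label{thm:price}
In this setting:
\begin{enumerate}
\item[(a)] The coverage is at least $95\%$ whenever $f'''$ has constant sign on
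the window, and hence for all large $N$.
\item[(b)] Given the design and $\hat B$, the expected length is at most
$(9.63+o_P(1))(BV^3)^{1/7}$.
\item[(c)] Consider any interval whose length is a function of the design and
whose conditional coverage is at least $95\%$ for all linear effects and all
baselines with $B$-Lipschitz second derivative. With probability tending to one,
its length is at least $7.31\,(BV^3)^{1/7}$.
\end{enumerate}
\end{theorem}

The ratio of the two constants is below $1.32$. Part (c) covers the minimax
linear bias-aware interval with known $B$, and also fixed-length intervals
centered at nonlinear estimators. The estimate $\hat B$ affects only the length
of the hull. A poor estimate cannot cause undercoverage.

\section{Formal Results}

Two counts drive Theorems~\ref{thm:threshold} and \ref{thm:length}. The block
differences of a baseline change sign at most $m$ times (Lemma~\ref{lem:vd}).
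Those of a nonzero effect $qH$ change sign at least $s-k-1$ times
(Lemma~\ref{lem:osc}). When $m<s-k-1$ the two cannot cancel, and the next result
makes this quantitative.

\begin{proposition}\label{prop:key}
Suppose $m+k+2\le s$, and fix $2s$ blocks in $[-h,h]$, with $s$ on each side.
There is a constant $C$ such that, for all $p\in\Pi_{s-1}$, all $q\in\Pi_k$ and
all $v$ with $S(Dv)\le m$,
\begin{equation}\label{eq:key1}
\sup_{|x|\le h}|q(x)|\le C\max_b|v_b+\pi_b(qH-p)| .
\end{equation}
If the blocks form a shell of outer radius $h$, then $C$ can be chosen to depend
only on $s$, and every $f$ satisfying Assumption~\ref{a:osc} also obeys
\begin{equation}\label{eq:key2}
\sup_{|x|\le h/2}|f(x)-p(x)|\le C\max_b|\pi_b(f+qH-p)| .
\end{equation}
\end{proposition}

Inequality \eqref{eq:key2} takes the place of $B$. It says that if a partially
linear polynomial model fits $2s$ block means away from the cutoff, then it fits
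uniformly near the cutoff. For $(s,k)=(3,1)$ the lack of fit $R_j$ has one degree
of freedom and compares the curvature on the two sides. A comparison of this
kind serves as a diagnostic in PLRD. Here it bounds the bias.

The last result shows that raising $s$ accommodates analytic baselines on a fixed
window. It is an explicit form of an observation of \citet{Polya}.

\begin{proposition}\label{prop:analytic}
If $f$ extends analytically to a disc about $0$ of radius greater than $8\ell$,
then Assumption~\ref{a:osc} holds with $m=s-k-2$ for infinitely many $s$.
\end{proposition}

\section{Extensions}\label{sec:ext}

In the Gaussian model, coverage does not require knowledge of $\sigma$. Let
$\hat\sigma^2$ be the residual mean square, with $d$ degrees of freedom, from a
linear regression on observations outside the shells. In the setting of
Section~\ref{sec:price}, use the pilot regression. Then $d\hat\sigma^2/\sigma^2$
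is noncentral $\chi^2_d$, so it is stochastically at least $\chi^2_d$. Coverage is
retained if $\hat\sigma$ replaces $\sigma$, with $\kappa=2sF_{2s,d,1-\alpha}$ in
\eqref{eq:accept} or the $t_d$ quantile in Theorem~\ref{thm:bracket}. For
non-Gaussian errors, Theorem~\ref{thm:bracket} holds up to a Berry--Esseen term
that does not involve $f$.

Both assumptions can be relaxed. Suppose that \eqref{eq:model} has an extra term
known to lie in some class, such as a H\"older ball. Letting \eqref{eq:accept}
range over that term as well leaves the coverage proof unchanged. The accepted
set also covers the whole polynomial $q$, so it yields simultaneous intervals for
$\tau$ and the slope of the effect.

Two questions remain open. The constant in Theorem~\ref{thm:length}(a) comes from
a compactness argument, and we have not optimized it. For $s>k+2$, we prove the
matching lower bound only under condition (ii).

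\appendix
\section{Proofs of the Main Results}

For a set of blocks, let $\bar\varepsilon_b$ be the mean error in block $b$ and
put $Z^2=\sum_bn_b\bar\varepsilon_b^2$. Then $\E Z^2\le2s\sigma^2$. We write
$Z_j$ for the value on shell $j$. Constants $C$ and $c$ may change from line to
line.

\subsection{Proof of Theorem~\ref{thm:threshold}}

(a) By Lemma~\ref{lem:vd}, the vector $v=(\pi_bf)_b$ has $S(Dv)\le m$. The true
$q$ is therefore accepted when $Z^2\le\kappa\sigma^2$. This event has probability
at least $1-\alpha$, by Markov's inequality or by the choice of the $\chi^2$
quantile.

Suppose $q'$ is accepted with a vector $v$. For any $p\in\Pi_{s-1}$,
\[
v_b+\pi_b\big((q'-q)H-p\big)
=\big(v_b+\pi_b(q'H)-\bar Y_b\big)+\bar\varepsilon_b+\pi_b(f-p).
\]
Applying \eqref{eq:key1} to $q'-q$ bounds $|q'(0)-\tau|$, and hence gives
\begin{equation}\label{eq:len}
|\cI(\pi)|\le C\Big(\frac{\sqrt\kappa\,\sigma+Z}{\min_b\sqrt{n_b}}
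+\max_b|\pi_b(f-p)|\Big).
\end{equation}
The right side has finite mean.

The shells are disjoint, and the event $\{\hat\jmath=j\}$ depends only on shells
$0,\dots,j$. It is therefore independent of the interval computed from shell
$j+1$. Conditioning on $\hat\jmath$ gives both claims for $\cI$.

(b) Choose $\delta>0$ so that $(-\delta,0)$ contains no design point, and put
$d=\min(k,s-1)$. Let $\phi(t)=(-t(t+\delta))^s$ on $(-\delta,0)$ and $\phi=0$
elsewhere. Define
\[
g(x)=\frac1{d!}\int_{-\infty}^x(x-t)^d\phi(t)\,dt .
\]
For $r\le s-1$ the derivative $\phi^{(r)}$ is continuous. On $(-\delta,0)$ it is
a positive function times a polynomial of degree $r$. Hence
$g^{(s)}=\phi^{(s-d-1)}$ has at most $s-d-1\le m$ sign changes.

Moreover, $g$ vanishes on $(-\infty,-\delta]$, and on $[0,\infty)$ it equals a
polynomial $u\in\Pi_k$ with $u(0)>0$. If $f\in\Pi_{s-1}$, then for every real
$\lambda$ the pair $(f+\lambda g,\,q-\lambda u)$ lies in $\cM$ and gives the same
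distribution of the data as $(f,q)$. Its effect at the cutoff is
$\tau-\lambda u(0)$. An honest interval thus contains each real number with
probability at least $1-\alpha$. By Fatou's lemma, it contains infinitely many
integers with probability at least $1-\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm:length}}

(a) By \eqref{eq:len}, regularity and the independence of the shells,
\begin{equation}\label{eq:sum}
\E|\cI|\le C\sum_{j=0}^{J-1}\P(\hat\jmath=j)\,(\cE_{j+1}+\sigma_{j+1}).
\end{equation}
Let $\theta_j$ be the value of $R_j$ when the errors are set to zero. Since $R_j$
is a distance to a subspace, $|R_j-\theta_j|\le Z_j$. Regularity and
\eqref{eq:key2} give
\[
\theta_j\le\sqrt a\,\sigma\,\cE_j/\sigma_j,\qquad
\cE_{j+1}\le C\sigma_j\theta_j/\sigma .
\]
Let $A_j=\{R_j\le(1+2\sqrt s)\sigma\}$. On $A_j$ we have
$\theta_j\le(1+2\sqrt s)\sigma+Z_j$, so $\theta_j\P(A_j)\le C\sigma$. Therefore
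\begin{equation}\label{eq:early}
\P(A_j)\,(\cE_{j+1}+\sigma_{j+1})\le C\sigma_j .
\end{equation}

Let $r$ be the first $j\le J$ with $\sqrt a\,\cE_j\le\sigma_j$, or $r=J$ if there
is none. Consider first the terms of \eqref{eq:sum} with $j<r$. We have
$\{\hat\jmath=j\}\subset A_j$, except for the forced stop at $J-1$. The forced
stop appears among these terms only if $r=J$, and it contributes at most
$\cE_J+\sigma_r$. Since $\sigma_j$ grows geometrically, \eqref{eq:early} shows
that these terms sum to at most $C(\sigma_r+\cE_J)$.

Next let $r\le j\le J-1$. As $\cE_j$ is nonincreasing and $\sigma_j$ is
increasing, we have $\theta_j\le\sigma$ and $\cE_{j+1}\le\sigma_{j+1}$. So
$\P(A_j^c)\le\P(Z_j>2\sqrt s\,\sigma)\le1/2$. By independence,
$\P(\hat\jmath=j)\le2^{-(j-r)}$. These terms sum to at most
$C\sigma_r\sum_{t\ge0}2^{-t/2}$.

It remains to show that $\sigma_r+\cE_J\le C\rho(f)$. Clearly $\cE_J\le\rho(f)$.
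For $j\ge r$ we have $\sigma_j\ge\sigma_r$. For $j<r$ we have
$\cE_j\ge\cE_{r-1}>\sigma_r/\sqrt{2a}$. Hence $\sigma_r\le\sqrt{2a}\,\rho(f)$.

(b) Suppose that another pair in $\cM$ has effect $\tau'$ and a mean vector
within Euclidean distance $(1-2\alpha)\sigma$ of that of $(f,q)$. The two laws
are then within $1/2-\alpha$ in total variation. Under $(f,q)$, an honest
interval contains both $\tau$ and $\tau'$ with probability at least
$1/2-\alpha$. Its expected length $L$ thus satisfies
\begin{equation}\label{eq:two}
L\ge(1/2-\alpha)\,|\tau-\tau'| .
\end{equation}
Adding $(1-2\alpha)\sigma_0$ to $q$ shows that $L\ge c\sigma_0$. We claim that
\begin{equation}\label{eq:claim}
L\ge c\min(\cE_j,\sigma_j)\qquad\text{for all } j\le J.
\end{equation}
This is enough. Indeed, let $r$ now be the first $j$ with $\cE_j\le\sigma_j$.
Then $\rho(f)\le2\sigma_r$, and either $r=0$ or \eqref{eq:claim} at $j=r-1$ gives
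$L\ge c\sigma_r$.

To prove \eqref{eq:claim}, put $h=h_j$. At most $4an2^{-j}$ observations have
$|x_i|\le4h$. So \eqref{eq:two} applies to any change of the regression function
that is supported in $[-4h,4h]$ and bounded by a small enough multiple of
$\sigma_j$.

\emph{Case (i).} Here $m=0$, and by symmetry we may take $\nu=f^{(s)}\ge0$.
Extend $\nu$ to a continuous nonnegative function on $\R$. We perturb $f$ by
moving some of the mass of $\nu$. Let $\chi:\R\to[0,1]$ be continuous, equal to
$1$ on $[-h,h]$, and supported in $[-2h,2h]$. Put $M=\int\chi\nu$ and
$\Lambda=Mh^{s-1}/(s-1)!$. Taylor's formula gives $\cE_j\le\Lambda$. Let $\phi$
be a continuous probability density supported in $[3h,4h]$. For
$\lambda\in[0,1]$, define
\[
g(x)=\frac{\lambda}{(s-1)!}\int_{-\infty}^x(x-t)^{s-1}
\big(M\phi(t)-\chi(t)\nu(t)\big)\,dt .
\]
Then $(f+g)^{(s)}=(1-\lambda\chi)\nu+\lambda M\phi\ge0$.

The function $g$ vanishes for $x\le-2h$ and equals a polynomial $u$ for
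$x\ge4h$. Because $\int(M\phi-\chi\nu)=0$, the degree of $u$ is at most $s-2=k$.
Hence $(f+g,\,q-u)\in\cM$. The effect changes by
\[
|u(0)|=\frac{\lambda}{(s-1)!}\Big|\int t^{s-1}(M\phi-\chi\nu)\,dt\Big|
\ge(3^{s-1}-2^{s-1})\lambda\Lambda\ge\lambda\Lambda .
\]
The regression function changes by $g-uH$. This is supported in $[-2h,4h]$ and
bounded by $2\cdot6^{s-1}\lambda\Lambda$. Choosing $\lambda$ so that
$\lambda\Lambda=\min(\Lambda,c\sigma_j)$ proves \eqref{eq:claim}.

\emph{Case (ii).} Let $[x_0,x_0+\beta h]$ be the interval in the hypothesis. Fix
a smooth $\Psi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$. Put $g(x)=\lambda\Psi((x-x_0)/(\beta h))$ with
$\lambda=c\min(\cE_j,\sigma_j)$. Since $\cE_j\le h^s\max_{[-h,h]}|f^{(s)}|$, a
small $c$ ensures that $|g^{(s)}|\le|f^{(s)}|$ everywhere. Adding $g$ then creates
no sign change, so $(f+g,\,q-\lambda)\in\cM$. The change $g-\lambda H$ is
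supported in $[-h,h]$ and bounded by $\lambda$. This proves \eqref{eq:claim}. \qed

\subsection{Proof of Theorem~\ref{thm:bracket}}

By symmetry, assume $f'''\ge0$, so that all third divided differences of $f$ are
nonnegative. A one-sided fit of degree $d$ with kernel weights $w_i$ has
intercept $\sum_iw_iu(x_i)Y_i$, where $u\in\Pi_d$ satisfies
\begin{equation}\label{eq:repro}
\sum_iw_iu(x_i)p(x_i)=p(0)\qquad\text{for all }p\in\Pi_d .
\end{equation}
Taking $p=u$ shows that $u(0)>0$. By \eqref{eq:repro}, the term $qH$ contributes
exactly $\tau$ to each estimator. The two biases are therefore
$\sum_i\gamma_i^Lf(x_i)$ and $\sum_i\gamma_i^Qf(x_i)$.

\emph{Local quadratic.} On either side, \eqref{eq:repro} makes $u$ orthogonal to
$\Pi_1$ under the positive measure $\sum_iw_i|x_i|\delta_{x_i}$. So $u$ is the
orthogonal polynomial of degree two for this measure. Its zeros $z_1,z_2$ are
simple and lie in the convex hull of the support. They have the same sign, so
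$u(x)=A(x-z_1)(x-z_2)$ with $A>0$. Subtract from $f$ its quadratic interpolant at
$0,z_1,z_2$. This gives
\[
\sum_iw_iu(x_i)f(x_i)-f(0)
=A\sum_iw_i\,x_i(x_i-z_1)^2(x_i-z_2)^2\,f[0,z_1,z_2,x_i].
\]
The expression is nonnegative for the right fit and nonpositive for the left
fit. Hence $\E\hat\tau_Q\ge\tau$.

\emph{Local linear.} Taking $p(x)=x$ in \eqref{eq:repro} shows that $u$ has a
zero $z_+>0$ for the right fit and a zero $z_-<0$ for the left fit. The weights
$\gamma_i^L$ therefore have weak signs $+,-,+,-$ on the four intervals cut out by
$z_-,0,z_+$. With $P(x)=x(x-z_-)(x-z_+)$, this means that
$\gamma^L_iP(x_i)\le0$ for all $i$. By \eqref{eq:balance} and \eqref{eq:repro},
the weights annihilate $\Pi_2$. Subtracting the interpolant of $f$ at
$z_-,0,z_+$ gives
\[
\E\hat\tau_L-\tau=\sum_i\gamma_i^LP(x_i)\,f[z_-,0,z_+,x_i]\le0 .
\]

\emph{Coverage.} The hull lies above $\tau$ only if
$\hat\tau_L-\E\hat\tau_L>z_{1-\alpha/2}\se_L$. It lies below $\tau$ only if
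$\hat\tau_Q-\E\hat\tau_Q<-z_{1-\alpha/2}\se_Q$. Each event has probability
$\alpha/2$. \qed

\subsection{Proof of Theorem~\ref{thm:price}}

(a) The pilot and the hull use disjoint observations. Apply
Theorem~\ref{thm:bracket} conditionally on the design and the pilot.

(b) The pilot estimate of $f'''(0)$ has conditional bias $o_P(1)$, by continuity
of $f'''$, and conditional variance $O_P(1/(N\ell^7))$. Hence $\hat B\to_PB$.

The empirical kernel moments converge uniformly over bandwidths $h'$ with
$N^{1/7}h'$ in a compact subset of $(0,\infty)$. So, uniformly on their support,
the weights are $\pm(Np_0h')^{-1}\{K(|x_i|/h')+o_P(1)\}$. The equivalent kernels
on $[0,1]$ are
\[
K_L(t)=6(1-t)(1-2t),\qquad K_Q(t)=12-72t+120t^2-60t^3 .
\]
Direct integration gives
\[
\int K_L^2=\tfrac{24}{5},\qquad \int t^2K_L=\int t^3K_L=-\tfrac1{10},\qquad
\int K_Q^2=\tfrac{72}{7},\qquad \int t^3K_Q=\tfrac1{35}.
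\]
The second moment of the intercept weights of a linear fit is
$-(1/10+o_P(1))h'^2$, and it is continuous in $h'$. With probability tending to
one, \eqref{eq:balance} therefore has a solution, and the left bandwidth is
$h(1+o_P(1))$.

Put $r=15/7$. Then
$\int K_L(t)\,r^{-1}K_Q(t/r)\,dt=r^{-1}(12-12r^{-2}+6r^{-3})>4.665$. Both
estimators annihilate quadratics exactly, so only the cubic term of $f$ enters
the leading bias. Up to factors $1+o_P(1)$, we obtain
\begin{align*}
\se_L^2=\se_Q^2&=9.6\,V/h,\\
\operatorname{Var}(\hat\tau_Q-\hat\tau_L)&\le2\,(9.6-2\cdot4.665)\,V/h=0.54\,V/h,\\
|\E(\hat\tau_Q-\hat\tau_L)|
&=\frac{Bh^3}{3}\Big(\frac{r^3}{35}+\frac1{10}\Big)\le0.12705\,Bh^3 .
\end{align*}
The hull has length at most
$|\hat\tau_Q-\hat\tau_L|+3.92\max(\se_L,\se_Q)$. By the Cauchy--Schwarz
inequality, its expected length divided by $(BV^3)^{1/7}$ is at most $o_P(1)$
plus
\[
\sqrt{(0.12705\cdot2.2^3)^2+0.54/2.2}+3.92\sqrt{9.6/2.2}<1.441+8.189=9.63 .
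\]

(c) For $x\ge0$, let
\[
G(x)=\tfrac16\big\{2(7-x)_+^3-(8-x)_+^3-2(3-x)_+^3\big\}.
\]
Then $G(0)=20$, $G''(0)=0$ and $|G'''|\le1$. The integrals of $G^2$ over $[0,3]$,
$[3,7]$ and $[7,8]$ are $350.0785\ldots$, $7.0825\ldots$ and $1/252$. So
$\int_0^\infty G^2<357.17$.

Put $g(x)=Bu^3(2H(x)-1)G(|x|/u)$ and $\tau_u=40Bu^3$. The function $g-\tau_uH$
has a $B$-Lipschitz second derivative. Thus $\pm g$ are regression functions in
the stated class, with effects $\pm\tau_u$. Choose
$u^7=1.64^2\,V/(714.34\,B^2)$. Since
\[
\sigma^{-2}\sum_ig(x_i)^2=\frac{2B^2u^7}{V}\Big(\int_0^\infty G^2+o_P(1)\Big),
\]
the left side is below $1.64^2$ with probability tending to one.

On that event, the two error probabilities of any test between $g$ and $-g$ sum
to at least $2\Phi(-1.64)>0.1$. An interval shorter than $2\tau_u$ cannot contain
both $\pm\tau_u$. If it had $95\%$ coverage, it would give a test whose error
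probabilities sum to at most $0.1$. The length is therefore at least
\[
2\tau_u=80\,(1.64^2/714.34)^{3/7}(BV^3)^{1/7}>7.31\,(BV^3)^{1/7}.
\]
This proves (c). \qed

\subsection{Proof of Proposition~\ref{prop:key}}

Rescale so that $h=1$, and let $\|q\|$ be the supremum norm on $[-1,1]$. For
$y\in\R^s$, define the continuous function
\[
T(y)=\max_{\xi=\pm1}\ \max_{j_1<\dots<j_{s-k}}\ \min_t\ \xi(-1)^ty_{j_t}.
\]
Then $T(y)>0$ exactly when $S(y)\ge s-k-1$. By Lemma~\ref{lem:osc} and
compactness of the unit sphere of $\Pi_k$, the vector $y_q=(D_j(qH))_{j\le s}$
satisfies $T(y_q)\ge c\|q\|$ for some $c>0$.

Let $w_b=v_b+\pi_b(qH-p)$ and $\eta=\max_b|w_b|$. Then $Dv=Dw-y_q$ and
$\|Dw\|_\infty\le C\eta$. If $c\|q\|>C\eta$, then $T(Dv)>0$. This would give
$S(Dv)\ge s-k-1>m$, a contradiction. So \eqref{eq:key1} holds.

For a shell, each $\pi_b$ is a probability measure on one of $2s$ fixed disjoint
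closed intervals. The set of all such tuples of measures is weakly compact. By
Lemma~\ref{lem:diff}, the coefficients $d_{jb}$ and the vector $y_q$ are
continuous on it, and Lemma~\ref{lem:osc} applies to each of its points. The
constants can therefore be chosen uniformly.

For \eqref{eq:key2}, take $v_b=\pi_bf$, which is allowed by Lemma~\ref{lem:vd}.
Then \eqref{eq:key1} gives $|\pi_b(f-p)|\le C\eta$ for all $b$. Fix $|x|\le1/2$
and insert the point mass at $x$ between the left and right blocks. The resulting
$2s+1$ measures have $s+1$ differences of order $s$. Each difference involves the
point mass, and its coefficients alternate in sign from one difference to the
next. By the same compactness argument, these coefficients are bounded away from
zero and all coefficients are bounded above. If $|f(x)-p(x)|>C'\eta$ for a large
enough $C'$, the differences of $f$ would have $s>m$ sign changes. This
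contradicts Lemma~\ref{lem:vd}. \qed

\subsection{Proof of Proposition~\ref{prop:analytic}}

The claim is trivial for polynomials. Otherwise write $f(z)=\sum_ja_jz^j$ and put
$r=8\ell$. Since $|a_j|r^j\to0$, there are infinitely many $s$ with $a_s\ne0$ and
$|a_j|r^j\le|a_s|r^s$ for all $j\ge s$. For such $s$ and for $|z|\le4\ell$,
\[
\Big|\frac{f^{(s)}(z)}{f^{(s)}(0)}\Big|
\le\sum_{j\ge0}\binom{s+j}{j}2^{-j}=2^{s+1}.
\]
By Jensen's formula, $f^{(s)}$ has at most $\log(2^{s+1})/\log4=(s+1)/2$ zeros
in $|z|\le\ell$. This is at most $s-k-2$ once $s\ge2k+5$. \qed

\section{Supporting Lemmas}

Call compactly supported probability measures $\pi_1,\dots,\pi_M$ \emph{ordered}
if the support of each lies strictly to the left of the support of the next. The
first two lemmas are versions of classical facts on total positivity
\citep{Karlin}. We include proofs.

\begin{lemma}\label{lem:diff}
Let the $\pi_b$ be ordered, and let $r\ge1$.
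\begin{enumerate}
\item[(a)] A polynomial in $\Pi_{r-1}$ with mean zero under $r$ of the measures
is zero.
\item[(b)] There is a unique $D^r_j=\sum_{b=j}^{j+r}d_{jb}\pi_b$ that vanishes on
$\Pi_{r-1}$ and has $D_j^r(x^r)=1$. The coefficient $d_{jb}$ is nonzero, has sign
$(-1)^{j+r-b}$, and is continuous in the moments of the measures.
\item[(c)] $D_j^{r+1}$ is a positive multiple of $D^r_{j+1}-D_j^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $t$ of the measures in order. The determinant of their moments of orders
$0,\dots,t-1$ is an average of positive Vandermonde determinants, so it is
positive. This gives (a), and (b) follows from Cramer's rule. The functional
$D^r_{j+1}-D^r_j$ is a combination of $\pi_j,\dots,\pi_{j+r+1}$ that vanishes on
$\Pi_r$, so it is a multiple of $D_j^{r+1}$. Its last coefficient is positive,
which gives (c).
\end{proof}

\begin{lemma}\label{lem:vd}
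If the $\pi_b$ are ordered and finitely supported in $[-\ell,\ell]$, and
$f\in C^s$, then $S\big((D^s_jf)_j\big)\le S(f^{(s)})$.
\end{lemma}

\begin{proof}
We first show that replacing two neighboring measures by a convex combination of
them cannot increase the left side. Write $D_j$ and $D_j'$ for the differences of
order $s$ before and after the replacement. The new $b$-th measure is a convex
combination of the old $\pi_b$ and $\pi_{b+1}$. So $D'_j$ is a combination of
$\pi_j,\dots,\pi_{j+s+1}$ that vanishes on $\Pi_{s-1}$. Such combinations form a
space of dimension two, and hence $D_j'=\lambda_jD_j+\lambda_j'D_{j+1}$.

The old $\pi_j$ can enter $D_j'$ only through its first measure, and
$\pi_{j+s+1}$ only through its last. Comparing the signs of these two
coefficients with Lemma~\ref{lem:diff}(b) gives $\lambda_j,\lambda'_j\ge0$.
Inserting a nonnegative combination of two neighboring terms between them adds no
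sign change to a sequence, and neither does passing to a subsequence. This proves
the first step.

It is therefore enough to treat point masses, for which the $D_jf$ are ordinary
divided differences. Deleting a node is a special case of the first step, so we
may also refine the nodes as we please.

Let $S(f^{(s)})=m<\infty$. There are points $t_1<\dots<t_m$ such that
$f^{(s)}(x)\prod_i(x-t_i)$ has constant weak sign. So $f^{(s)}$ is an $L^1$ limit
of functions $\pm u(x)\prod_i(x-t_i)$ with $u$ smooth and positive. On fixed
nodes, divided differences are continuous under this limit, and $S$ is lower
semicontinuous. We may thus assume that $f^{(s)}$ is smooth and that its only
zeros are the simple zeros $t_i$.

Choose disjoint neighborhoods $U_i$ of the $t_i$ on which $f^{(s+1)}$ has a
strict sign. On a fine enough grid, any $s+2$ consecutive nodes either lie in one
$U_i$ or span an interval free of zeros. In the second case, the two differences
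on these nodes have the same strict sign. Within each $U_i$ the differences are
strictly monotone, by Lemma~\ref{lem:diff}(c) and the mean value theorem for
divided differences. So each $U_i$ accounts for at most one sign change.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $\pi_1,\dots,\pi_{2s}$ be ordered, with the first $s$ supported in
$(-\infty,0)$ and the rest in $[0,\infty)$. If $k\le s-2$ and $q\in\Pi_k$ is
nonzero, then $S\big((D_j^s(qH))_{j\le s}\big)\ge s-k-1$.
\end{lemma}

\begin{proof}
Put $y^r=(D_j^r(qH))_{j\le2s-r}$. Suppose that $y^{k+1}=0$. These $2s-k-1$
linear conditions are independent, so the means of $qH$ would agree with those
of a single $p\in\Pi_k$. Lemma~\ref{lem:diff}(a) applied on the left gives $p=0$,
and applied on the right it gives $q=0$. Hence $y^{k+1}\ne0$.

For $k+1\le r\le s-1$, the first entry of $y^r$ uses only measures on the left,
and the last uses only measures on the right. Both entries are zero. If a nonzero
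sequence begins and ends with zero, its sequence of increments has at least one
more sign change than it does. By Lemma~\ref{lem:diff}(c), $y^{r+1}$ is therefore
nonzero and $S(y^{r+1})\ge S(y^r)+1$. Applying this for $r=k+1,\dots,s-1$ proves
the lemma.
\end{proof}

\end{document}
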